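\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}

\title[The Hodge conjecture for sixfolds of generalized Kummer type]
{A short proof of the Hodge conjecture for sixfolds of generalized Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Floccari's theorem that projective hyper-K\"ahler sixfolds of generalized Kummer type satisfy the Hodge and Tate conjectures. The intersection-theoretic computations of the earlier proofs are replaced by the positivity of one intersection multiplicity.
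\end{abstract}

\maketitle

\section{Introduction}

According to the Hodge conjecture, the rational Hodge classes on a smooth complex projective variety should be spanned by the classes of subvarieties. Hyper-K\"ahler varieties are a natural testing ground. Each known deformation type contains explicit varieties whose cycles are well understood, and the problem is to find enough cycles which persist when these varieties are deformed. We consider here manifolds of $\Kum^n$-type, the $2n$-dimensional deformations of the generalized Kummer varieties $K^n(A)$ which Beauville \cite{Bea} attached to abelian surfaces $A$.

The purpose of this note is to simplify the proof of the following theorem of Floccari \cite{FloHC}.

\begin{theorem}\label{thm:Hodge}
If $K$ is a projective manifold of $\Kum^3$-type, then, for all $i$, the space $H^{2i}(K,\QQ)\cap H^{i,i}(K)$ is spanned by classes of algebraic subvarieties of $K$.
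\end{theorem}

Much has been proven since. Floccari and Varesco \cite{FV} settled the case of $\Kum^2$-type, and Floccari and Fu \cite{FFhyper} treated the powers of $\Kum^3$-varieties. The conjecture is now known for all $\Kum^n$-varieties and their powers, by Floccari and Fu \cite{FFeven} for $n$ even and by Wen and Wen \cite{WW} for $n$ odd; a simpler argument for odd $n$ is given in \cite{FFodd}. We do not recover these more general results.

As in \cite{FloHC}, the arithmetic counterpart of Theorem \ref{thm:Hodge} follows via the Mumford--Tate conjecture.

\begin{theorem}\label{thm:Tate}
Let $K$ be a smooth projective variety over a finitely generated field $k\subset\CC$, with $K_{\CC}$ of $\Kum^3$-type, and let $\ell$ be a prime. Then the action of $\mathrm{Gal}(\bar k/k)$ on $H^{\bullet}_{\text{\rm\'et}}(K_{\bar k},\QQ_\ell)$ is semisimple, and, for all $i$, the invariants in $H^{2i}_{\text{\rm\'et}}(K_{\bar k},\QQ_\ell(i))$ are spanned over $\QQ_\ell$ by classes of cycles defined over $k$.
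\end{theorem}

\subsection*{Outline}
A $\Kum^3$-variety $K$ carries an action of $G\cong(\ZZ/2\ZZ)^5$. Floccari's earlier article \cite{FloK3} provides a resolution of $K/G$ which satisfies the Hodge conjecture, and this accounts for the $G$-invariant Hodge classes. This is a substantial input, and we use it exactly as it is used in \cite[\S7]{FloHC}. What remains is to identify the non-invariant even cohomology and to show that it is algebraic. This occupies Sections 2--6 of \cite{FloHC}, and it is the part which we replace. No result proven in \cite{FloHC} or in the later papers above is used.

The necessary cycles were found in \cite{FloHC}: they come from divisors on the fourfolds fixed by involutions in $G$. To show that they suffice, Floccari combines the Looijenga--Lunts--Verbitsky decomposition with generalized Fujiki constants, determines the second Chern class of the normal bundle of the fourfolds, and computes the intersection matrix of $256$ classes. In \cite{WW} and \cite{FFodd} the divisors are intersected instead with punctual Hilbert schemes. The resulting number is evaluated in \cite{WW} by equivariant localization, while in \cite{FFodd} Lehn's formula for tautological Chern classes reduces it to a number computed in \cite{FFeven}. Both papers also rely on the structural results of \cite{FFeven} and on the Lefschetz standard conjecture for $K$.

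Our proof evaluates no intersection number. The cohomology of $K^3(A)$ is spanned by the images of five correspondences, one for each partition of $4$. In even degree, four of these images are visibly $G$-invariant. The fifth is spanned by the classes of the punctual Hilbert schemes $B_a$ at the $4$-torsion points $a\in A$. We show in Lemma \ref{lem:key} that the correspondence attached to $(2,1,1)$ sends a suitable surface to
\[
m[D_a]+n[B_a],\qquad m,n>0,
\]
where $D_a$ is one of Floccari's divisors. Hence $[B_a]$ is a multiple of $[D_a]$ modulo invariant classes. The even cohomology is therefore spanned by invariant classes and by push-forwards of classes of degree $2$ from the fixed fourfolds (Proposition \ref{prop:span}). This assertion is topological, so it passes to every deformation, and the Lefschetz $(1,1)$-theorem finishes the proof.

Lemma \ref{lem:key} is modelled on an observation of Hassett and Tschinkel \cite[\S4]{HT} about $K^2(A)$: when $p\in A$ specializes to a $3$-torsion point, the surface of subschemes through $p$ breaks into a punctual Hilbert scheme and a surface fixed by an involution. We prescribe a double point instead of a simple one. A reduction to a topological statement on push-forwards from the fixed loci also appears in \cite[Proposition 2.2]{FFodd}.

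\subsection*{Notation and conventions}
Except in the proof of Theorem \ref{thm:Tate}, varieties are complex, cohomology has rational coefficients, and Tate twists are omitted. We write $H^{\ev}$ for the cohomology in even degrees. Deformation equivalence refers to smooth proper families of hyper-K\"ahler manifolds over connected bases. If $A$ is an abelian surface, $A_r$ is its $r$-torsion subgroup, and $\pt{x}$ is the zero-cycle defined by a point $x\in A$.

\section{Cohomology of the generalized Kummer sixfold}

In this section we recall the standard generators of the cohomology of $K^3(A)$ and the definition of $G$. We then observe that most of the generators are $G$-invariant.

\subsection{Incidence correspondences}\label{subsec:incidence}
Fix an abelian surface $A$. For a subscheme $\xi\subset A$ of length $4$, let $\nu(\xi)$ be the associated zero-cycle. The sixfold $K^3(A)\subset A^{[4]}$ parametrizes those $\xi$ for which $\nu(\xi)$ sums to $0$ in $A$.

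For a partition $\lambda=(\lambda_1,\dots,\lambda_l)$ of $4$, we set
\[
T_\lambda\coloneqq\{(x_1,\dots,x_l)\in A^l \mid \lambda_1x_1+\dots+\lambda_lx_l=0\},
\]
a possibly disconnected subgroup of $A^l$ of dimension $2l-2$. We say that $\xi\in K^3(A)$ has type $\lambda$ if
\begin{equation}\label{eq:incidence}
\nu(\xi)=\lambda_1\pt{x_1}+\dots+\lambda_l\pt{x_l}
\end{equation}
for some $x\in T_\lambda$ with distinct coordinates. By Brian\c{c}on \cite{Bri}, the subschemes of length $r$ supported at a given point of $A$ form an irreducible variety of dimension $r-1$. Thus, for each such $x$, the solutions $\xi$ of \eqref{eq:incidence} form an irreducible variety of dimension $4-l$, and the subschemes of type $\lambda$ form a locus of dimension $l+2$.

Let $V_\lambda\subset T_\lambda\times K^3(A)$ be the closure of the set of pairs $(x,\xi)$ such that $x$ has distinct coordinates and \eqref{eq:incidence} holds. It has pure dimension $l+2$, and \eqref{eq:incidence} holds at all of its points by continuity. As a correspondence, it induces maps
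\[
V_{\lambda,*}\colon H^j(T_\lambda)\to H^{j+8-2l}(K^3(A)).
\]
We use the following consequence of de Cataldo and Migliorini's theorem on semismall resolutions, which refines the decomposition of G\"ottsche and Soergel \cite{GS}. The case of generalized Kummer varieties is spelled out in \cite[Corollary 6.3]{FTV}.

\begin{theorem}[\cite{dCM}]\label{thm:dCM}
We have $H^\bullet(K^3(A))=\sum_\lambda V_{\lambda,*}H^\bullet(T_\lambda)$, where $\lambda$ runs over the partitions of $4$.
\end{theorem}

For $\lambda=(4)$ we have $T_\lambda=A_4$. The image of $V_{(4),*}$ is thus spanned by the classes of the irreducible threefolds
\[
B_a\coloneqq\{\xi\in K^3(A)\mid \nu(\xi)=4\pt{a}\},\qquad a\in A_4 .
\]

\subsection{The group of involutions}\label{subsec:G}
Let $K$ be a manifold of $\Kum^3$-type, and let $\Aut_0(K)$ be the kernel of the action of $\Aut(K)$ on $H^2(K)$. This group is finite (\cite[Proposition 9.1]{Huy}) and preserves the symplectic form. Hence, for each $g\in\Aut_0(K)$, the components of the fixed locus $K^g$ are smooth and symplectic; in particular, they have even dimension.

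\begin{definition}
We denote by $G\subset\Aut_0(K)$ the subgroup generated by those $g$ for which $K^g$ has a component of dimension $4$. We let $W$ be the disjoint union of all these four-dimensional components, and $\iota\colon W\to K$ the map given by their inclusions.
\end{definition}

For $K=K^3(A)$, the group $G$ consists of the $32$ automorphisms induced by the maps $x\mapsto\pm x+\tau$ of $A$, with $\tau\in A_2$; see \cite[\S2]{FloK3}.

\begin{lemma}\label{lem:invariant}
If $\lambda\neq(4)$, every class in $V_{\lambda,*}H^{\ev}(T_\lambda)$ is $G$-invariant.
\end{lemma}

\begin{proof}
The diagonal action of $G$ on $A^l$ preserves $T_\lambda$, and $V_\lambda$ is stable under the diagonal action on $T_\lambda\times K^3(A)$. So $V_{\lambda,*}$ is equivariant, and it is enough to see that $G$ acts trivially on $H^{\ev}(T_\lambda)$.

If some part of $\lambda$ equals $1$, then $T_\lambda\cong A^{l-1}$ is connected. Otherwise $\lambda=(2,2)$, and the components of $T_\lambda$ are distinguished by the value of $x_1+x_2\in A_2$, which is unchanged by $G$. In either case $G$ preserves each component. A component is a translate of an abelian variety, on which any $g\in G$ acts as $\pm1$ followed by a translation. Such a map is the identity on the even cohomology.
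\end{proof}

\section{Divisors on the fixed fourfolds}

This section is devoted to the following statement.

\begin{proposition}\label{prop:span}
For every manifold $K$ of $\Kum^3$-type,
\begin{equation}\label{eq:span}
H^{\ev}(K)=H^{\ev}(K)^G+\iota_*H^2(W).
\end{equation}
\end{proposition}

We first work on $K^3(A)$. Fix $a\in A_4$. If $y\in A$ satisfies $2y\neq 2a$, the points $a$, $y$ and $2a-y$ are distinct, and the cycle $2\pt{a}+\pt{y}+\pt{2a-y}$ sums to $4a=0$.

\begin{definition}
We let $D_a\subset K^3(A)$ be the closure of the set of $\xi$ such that
\[
\nu(\xi)=2\pt{a}+\pt{y}+\pt{2a-y}\quad\text{for some $y\in A$ with $2y\neq2a$.}
\]
\end{definition}

Such a $\xi$ amounts to a tangent direction at $a$ together with the unordered pair $\{y,2a-y\}$. Hence $D_a$ is an irreducible threefold; it is the one called $S_{2a,a}$ in \cite{FloHC}.

\begin{lemma}\label{lem:fixed}
The class $[D_a]$ belongs to $\iota_*H^2(W)$.
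\end{lemma}

\begin{proof}
Since $2a\in A_2$, the map $x\mapsto 2a-x$ induces a non-trivial element $g\in G$. This map exchanges $y$ and $2a-y$. It fixes $a$ and acts by $-1$ on the tangent space there, so it preserves every tangent direction at $a$. Therefore $g$ fixes $D_a$ pointwise. The component of the fixed locus containing $D_a$ has even dimension, at least $3$ and less than $6$. It is thus a component of $W$, on which $D_a$ is a divisor.
\end{proof}

Write $T=T_{(2,1,1)}$ and $V=V_{(2,1,1)}$, so that $T$ is an abelian fourfold and $V$ is an irreducible fivefold. Consider the surface
\[
F_a\coloneqq\{(a,y,2a-y)\mid y\in A\}\subset T .
\]

\begin{lemma}\label{lem:key}
There are integers $m,n>0$ such that $V_*[F_a]=m[D_a]+n[B_a]$.
\end{lemma}

\begin{proof}
Let $p\colon T\times K^3(A)\to K^3(A)$ be the projection. We claim that
\begin{equation}\label{eq:contained}
\{(a,a,a)\}\times B_a\subset V .
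\end{equation}
The locus $E\subset K^3(A)$ of non-reduced subschemes is locally defined by one equation, the discriminant of the universal family, so it has pure dimension $5$. The subschemes of types $(3,1)$, $(2,2)$ and $(4)$ form a locus of dimension at most $4$. Those of type $(2,1,1)$ are therefore dense in $E$, which gives $E=p(V)$. Any $\xi\in B_a$ lies in $E$, and hence $(x,\xi)\in V$ for some $x\in T$. By \eqref{eq:incidence} we must have $x=(a,a,a)$, and the claim follows.

Now consider the set $Z=V\cap(F_a\times K^3(A))$ and its fibres over the points $(a,y,2a-y)$ of $F_a$.
\begin{itemize}
\item Over the open set where $2y\neq2a$, it is a $\PP^1$-bundle. The closure $\widetilde D_a$ of this bundle is an irreducible threefold, which $p$ maps onto $D_a$ with degree $2$.
\item Over each of the $15$ points with $2y=2a$ and $y\neq a$, the fibre is contained in the surface $\nu^{-1}(2\pt{a}+2\pt{y})\cong\PP^1\times\PP^1$.
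\item Over the point with $y=a$, the fibre is the threefold $B_a$, by \eqref{eq:incidence} and \eqref{eq:contained}.
\end{itemize}
Since $F_a\times K^3(A)$ has codimension $2$ in the smooth variety $T\times K^3(A)$, every component of $Z$ has dimension at least $\dim V-2=3$. Thus the intersection is proper, and its components are $\widetilde D_a$ and $\{(a,a,a)\}\times B_a$. Each component of a proper intersection in a smooth variety occurs with positive multiplicity (\cite[Proposition 8.2]{Ful}). Applying $p_*$ to the product $[V]\cdot[F_a\times K^3(A)]$ yields the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:span}]
Suppose first that $K=K^3(A)$. By Theorem \ref{thm:dCM} and Lemma \ref{lem:invariant}, the space $H^{\ev}(K)$ is spanned by $H^{\ev}(K)^G$ and the classes $[B_a]$, for $a\in A_4$. Lemma \ref{lem:key} gives
\[
[B_a]=\tfrac1n V_*[F_a]-\tfrac mn[D_a].
\]
The first term is $G$-invariant by Lemma \ref{lem:invariant}, and the second lies in $\iota_*H^2(W)$ by Lemma \ref{lem:fixed}. So \eqref{eq:span} holds for $K^3(A)$.

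It remains to see that the validity of \eqref{eq:span} is locally constant in families. It suffices to consider the Kuranishi family $f\colon\mathcal K\to\Delta$ of a $\Kum^3$-manifold $K$, over a small polydisc $\Delta$. By Hassett and Tschinkel \cite[Theorem 2.1]{HT}, the action of $\Aut_0(K)$ extends to a fibrewise action on $\mathcal K$, which identifies $\Aut_0(K)$ with $\Aut_0(\mathcal K_t)$ for all $t\in\Delta$.

For $g\in\Aut_0(K)$, the fixed locus $\mathcal K^g$ is a closed submanifold, whose tangent spaces are the $g$-invariant parts of those of $\mathcal K$. As $df$ is surjective and $g$-invariant, averaging shows that it is surjective on these subspaces. Hence $\mathcal K^g\to\Delta$ is a proper submersion, and it is differentiably trivial by Ehresmann's theorem. It follows that the subgroup $G$ is the same for all $t$, and that the manifolds $W_t$ attached to the $\mathcal K_t$ form a smooth proper family over $\Delta$. The action of $G$ on $H^\bullet(\mathcal K_t)$ and the maps $\iota_{t,*}\colon H^2(W_t)\to H^6(\mathcal K_t)$ commute with parallel transport. Therefore \eqref{eq:span} holds for one fibre if and only if it holds for all of them.
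\end{proof}

\begin{remark}
Although we do not need it, Lemma \ref{lem:key} explains why the number $[D_a]\cdot[B_a]$ computed in \cite{WW,FFodd} is non-zero. The surface $F_a$ is a fibre of the first projection $T\to A$. Moving it to another fibre shows that $V_*[F_a]\cdot[B_a]=0$. Since $[B_a]^2=-4$ by \cite{ES}, we get $[D_a]\cdot[B_a]=4n/m>0$. The value found in \cite{WW} is $4$.
\end{remark}

\section{Hodge and Tate classes on \texorpdfstring{$\Kum^3$}{Kum3}-varieties}

We now deduce the two theorems, following \cite[\S7]{FloHC} for the invariant classes and for the passage to the Tate conjecture. The input concerning the quotient $K/G$ is as follows.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2, Corollary 5.8]{FloK3}}]\label{thm:quotient}
Let $K$ be a projective manifold of $\Kum^3$-type. Then $K/G$ has a resolution $\rho\colon Y\to K/G$ by a projective hyper-K\"ahler manifold $Y$. Moreover, $Y$ is birational to a smooth projective moduli space $M$ of stable sheaves on a projective K3 surface $S$, all of whose powers satisfy the Hodge conjecture.
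\end{theorem}

The last assertion rests on work of O'Grady \cite{OG}, Markman \cite{Mar}, Voisin \cite{Voi} and Varesco \cite{Var}.

\begin{proof}[Proof of Theorem \ref{thm:Hodge}]
Let $Y$, $M$ and $S$ be as in Theorem \ref{thm:quotient}. By Rie\ss\ \cite{Rie}, the birational hyper-K\"ahler varieties $Y$ and $M$ have the same motive. By B\"ulles \cite{Bul}, the motive of $M$ is a direct summand of a finite sum of Tate twists of motives of powers of $S$. Hence $Y$ satisfies the Hodge conjecture.

Let $\pi\colon K\to K/G$ be the quotient map. Resolving the rational map $\rho^{-1}\circ\pi$, we obtain a smooth projective variety $\widetilde K$, a birational morphism $b\colon\widetilde K\to K$ and a morphism $q\colon\widetilde K\to Y$ with $\pi\circ b=\rho\circ q$. A $G$-invariant class on $K$ has the form $\pi^*\gamma$ with $\gamma\in H^\bullet(K/G)$, and
\[
\pi^*\gamma=b_*b^*\pi^*\gamma=b_*q^*(\rho^*\gamma).
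\]
So the image of $b_*q^*$ contains $H^\bullet(K)^G$. By Proposition \ref{prop:span}, the maps
\begin{align*}
b_*q^*&\colon H^{2i}(Y)\longrightarrow H^{2i}(K)\qquad (i\neq3),\\
b_*q^*+\iota_*&\colon H^6(Y)\oplus H^2(W)\longrightarrow H^6(K)
\end{align*}
are surjective. A surjection of polarizable rational Hodge structures splits, so every Hodge class on $K$ is the image of a Hodge class. Hodge classes on $Y$ are algebraic by the above, and those in $H^2(W)$ are algebraic by the Lefschetz $(1,1)$-theorem. As $b_*q^*$ and $\iota_*$ preserve algebraic classes, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Tate}]
The variety $K$ satisfies the Mumford--Tate conjecture, by \cite{FloMT,Sol,FFZ}; see \cite[Theorem 1.18]{FFZ}. This means that the comparison isomorphism identifies the identity component of the Zariski closure of the Galois image with the Mumford--Tate group of $H^\bullet(K_\CC)$, extended to $\QQ_\ell$. That group is reductive, which gives semisimplicity. It also follows that a Galois-invariant class in $H^{2i}_{\text{\'et}}(K_{\bar k},\QQ_\ell(i))$ is a $\QQ_\ell$-linear combination of Hodge classes (compare \cite[Proposition 2.3.2]{Moo}), and hence of classes of subvarieties of $K_\CC$, by Theorem \ref{thm:Hodge}. The components of the Hilbert scheme of $K_\CC$ are defined over $\bar k$, so these classes are represented by cycles over a finite Galois extension of $k$. Averaging over its Galois group expresses the given class in terms of cycles defined over $k$.
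\end{proof}

\end{document}
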